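\documentclass[11pt,reqno]{amsart}
\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\frakG}{\mathfrak{G}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakq}{\mathfrak{q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\title{Linear spaces on nodal cubics and line complexes}
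\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a nodal cubic hypersurface in $\bbP^{2m}$ contains at most $(2m+1)!!$ linear spaces of dimension $m$, and that the Segre cubic is the only one with this many. The proof rests on a bound for the number of maximal linear spaces of a smooth quadric in $\bbP^{2m-1}$ that lie on a nodal section of degree $d$. This bound is attained for all $m$ when $d=3$, $4$, or $6$. A line complex of degree $d\ge3$ with isolated singularities contains at most $4d(d-1)$ planes, and the Humbert complex is the only such cubic complex with $24$ planes.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{line complex} of degree $d$ is the intersection of the Grassmann quadric $G_1(\bbP^3)\subset\bbP^5$ with a hypersurface of degree $d$. To a desmic system of tetrahedra Humbert attached a cubic complex $\frakG$, which has $34$ nodes and contains $24$ planes \cite{DK}. These planes cut out the configuration $(12_6,12_6)$ of lines on the sextic K3 surfaces studied by Degtyarev, Dolgachev, and Kond\=o \cite{DDK}. By \cite{DK}, the complex $\frakG$ is the variety of lines through a node of the \emph{Segre cubic}
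\begin{equation}\label{eq.Segre}
z_0+\dots+z_{2m+1}=z_0^3+\dots+z_{2m+1}^3=0
\end{equation}
for $m=3$. For each $m\ge2$, equations \eqref{eq.Segre} define a nodal cubic hypersurface in $\bbP^{2m}$. Every splitting of the indices into pairs $\{i,j\}$ gives an $m$-plane $z_i+z_j=0$ on it, and there are $(2m+1)!!=3\cdot5\cdots(2m+1)$ splittings.

The largest number of linear spaces on a variety of a given type is usually hard to find. A smooth quartic surface has at most $64$ lines \cite{Segre,RS}, and a smooth cubic fourfold has at most $405$ planes, by a theorem of Degtyarev, Itenberg, and Ottem \cite{DIO}. The latter result, like the recent work on lines on sextic K3 surfaces \cite{DR}, depends on a Torelli theorem and on computations with lattices. The known general estimates, such as those of \cite{BR} for surfaces and \cite{BM} for fourfolds, are far above the known examples. For nodal cubics, the case $m=2$ is classical: there are at most $15$ planes, see \cite{FW}.

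In this paper we solve the problem for nodal cubics of every odd dimension. \emph{A nodal cubic hypersurface in $\bbP^{2m}$ contains at most $(2m+1)!!$ linear spaces of dimension $m$, with equality only for the Segre cubic} (Theorem~\ref{th.cubic}). This is deduced from a statement valid in every degree $d\ge3$. \emph{A nodal intersection of a smooth quadric and a hypersurface of degree $d$ in $\bbP^{2m-1}$ contains at most}
\begin{equation}\label{eq.N}
N(m,d)=\prod_{k=0}^{m-1}\bigl(2+k(d-2)\bigr)
\end{equation}
\emph{linear spaces of dimension $m-1$} (Theorem~\ref{th.bound}). The bound is attained for all $m$ if $d=3$, $4$, or $6$. For $d=3$ it equals $(m+1)!$, and the extremal variety is unique (Theorem~\ref{th.unique}). For line complexes, arbitrary isolated singularities are allowed. The maximal numbers of planes in degrees $3$, $4$, $5$, $6$ turn out to be $24$, $48$, $80$, $120$, and the Humbert complex is characterized by its $24$ planes, see \S\ref{s.line}.

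The proof starts from the remark that all the linear spaces in question are invariant under one vector field, the gradient of the form of degree $d$ with respect to the quadric. We intersect the quadric with its successive derivatives along this field. Counting by repeated differentiation goes back to the flecnodal curve of Salmon and Clebsch; for vector fields, see Pereira \cite{Pereira}. The difficulty is that the linear spaces might lie in a larger invariant subvariety of the quadric. We exclude this in \S\ref{s.invariant} by comparing a residue relation of Bott type with a theorem of Dimca and Sticlaru \cite{DS} on the position of the nodes of a hypersurface. The count itself is made in \S\ref{s.count}, and the case of equality is treated in \S\ref{s.extremal}. No machine computation is involved.

The ground field is $\C$ throughout. A \emph{node} is an ordinary double point, and a variety is \emph{nodal} if it has no other singularities.

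\section{Complexes and their gradient fields}\label{s.setup}

In this section, we fix the notation and compare the singular points of a complex with those of a vector field and of a hypersurface.

\subsection{Complexes}
Let $m\ge2$ and $d\ge3$, and put $e=d-2$. Let $V$ be a vector space of dimension $2m$ with a nondegenerate symmetric form $\la\ ,\ \ra$. We write $Q(v)=\frac12\la v,v\ra$ and denote by $\calQ\subset\bbP(V)$ the quadric $Q=0$.

\begin{defn}
A \emph{complex} of degree $d$ is a subscheme $Y=\{Q=F=0\}$ of $\bbP(V)$, where $F$ is a form of degree $d$ not divisible by $Q$. A \emph{generator} of $Y$ is an $m$-dimensional subspace $W\subset V$ such that $\bbP(W)\subset Y$.
\end{defn}

A generator is a maximal isotropic subspace, so that $W^\perp=W$. For $m=3$ we get the line complexes and their planes. The basic example is the cubic complex $\frakG_m$ given by
\begin{equation}\label{eq.Gm}
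\sum_{i=0}^m a_i=\sum_{i=0}^m b_i=0,\qquad
\sum_{i=0}^m a_i^2=\sum_{i=0}^m b_i^2,\qquad
\sum_{i=0}^m a_i^3=\sum_{i=0}^m b_i^3.
\end{equation}
It has the $(m+1)!$ generators $b_i=a_{\pi(i)}$, where $\pi$ is a permutation.

\subsection{The gradient field}
Let $X=\nabla F\colon V\to V$ be the gradient of $F$ with respect to $\la\ ,\ \ra$. We regard $X$ both as a vector field, homogeneous of degree $e+1$, and as a derivation of the polynomial ring $\C[V]$. Its derivative $X'(v)$ at a point $v$ is a self-adjoint operator. A subvariety of $\bbP(V)$ is \emph{invariant} if $X$ preserves its homogeneous ideal.

A point $[v]\in\bbP(V)$ is a \emph{singular point} of $X$ if $X(v)=\mu v$ for some $\mu\in\C$. At such a point we put
$$A_v=X'(v)-\mu\operatorname{id}.$$
The operator induced by $A_v$ on $V/\C v$ is the linear part at $[v]$ of the field induced by $X$ in an affine chart. If it is invertible, the singular point is called \emph{nondegenerate}.

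\begin{lemma}\label{lem.node}
The singular points of $Y$ are the singular points of $X$ that lie on $\calQ$. Such a point $[v]$ is a node of $Y$ if and only if $A_v$ is invertible on $v^\perp/\C v$. If $\mu\ne0$, this holds if and only if $A_v$ is invertible on $V$, and then $[v]$ is nondegenerate.
\end{lemma}

\begin{proof}
The first assertion follows from the Jacobian criterion and Euler's identity $\la v,X(v)\ra=d\cdot F(v)$. The function $F-\mu Q$ is critical at $v$ and agrees with $F$ on the cone $Q=0$. Hence the Hessian at $[v]$ of a local equation of $Y$ in $\calQ$ is the form $\la A_v\,\cdot\,,\cdot\,\ra$ on $v^\perp/\C v$. Finally, $A_v$ acts on $\C v$, and therefore on $V/v^\perp$, as multiplication by $e\mu$.
\end{proof}

\begin{observation}\label{obs.choice}
The complex does not change if $F$ is replaced with $F+QG$, where $\deg G=e$. On the cone $Q=0$ this adds $G(v)v$ to $X(v)$, so the invariant subvarieties of $\calQ$ do not change either. If $Y$ has isolated singularities, then $F+QG=0$ is a smooth hypersurface for general $G$. Indeed, it is smooth off $Y$ by Bertini's theorem, it is smooth at the smooth points of $Y$, and it is smooth at a singular point $[v]$ of $Y$ once $\mu+G(v)\ne0$.
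\end{observation}

\subsection{The associated hypersurface}
Consider the hypersurface
\begin{equation}\label{eq.D}
D=\{x_0^{e}\,Q(v)=F(v)\}\subset\bbP(\C\oplus V)=\bbP^{2m}
\end{equation}
of degree $d$. It has a node at the origin $o$ of the chart $x_0=1$.

\begin{lemma}\label{lem.D}
The other singular points of $D$ in the chart $x_0=1$ are the vectors $v\ne0$ with $Q(v)=0$ and $X(v)=v$. Such a vector is a node of $D$ if and only if $[v]$ is a node of $Y$. If the hypersurface $F=0$ is smooth, then $D$ has no singular points with $x_0=0$.
\end{lemma}

\begin{proof}
The critical points of $F-Q$ are given by $X(v)=v$. At these points $d\cdot F=2Q$, so that $F-Q$ vanishes if and only if $Q$ does. The Hessian is $A_v$, and Lemma~\ref{lem.node} applies. A singular point with $x_0=0$ would satisfy $X(v)=0$.
\end{proof}

We use the following consequence of Hodge theory.

\begin{theorem}[Dimca, Sticlaru {\cite[Corollary 2.2(ii)]{DS}}]\label{th.DS}
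The nodes of a nodal hypersurface of degree $d\ge3$ in $\bbP^{2m}$ impose independent conditions on the forms of any degree $k\ge m(d-2)$.
\end{theorem}

\begin{corollary}\label{cor.P}
Assume that $Y$ is nodal and that the hypersurface $F=0$ is smooth. For each $r\ge m$ there is a polynomial
\begin{equation}\label{eq.P}
P(v,t)=t^r+P_1(v)t^{r-1}+\dots+P_r(v),\qquad P_j\text{ a form of degree }je,
\end{equation}
such that $P(v,\mu)=0$ whenever $[v]\in\calQ$ and $X(v)=\mu v$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem.D}, the hypersurface $D$ is nodal. Theorem~\ref{th.DS} gives a form of degree $re$ in $(x_0,v)$ that contains $x_0^{re}$ with coefficient $1$ and vanishes at all nodes other than $o$. The set of these nodes is preserved by $x_0\mapsto\zeta x_0$, $\zeta^e=1$. After averaging over $\zeta$, the form becomes $P(v,x_0^e)$ with $P$ as in \eqref{eq.P}. If $[v]\in\calQ$ and $X(v)=\mu v$, then $\mu\ne0$, and $[x_0:v]$ is a node of $D$ for $x_0^e=\mu$.
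\end{proof}

\section{Invariant subvarieties}\label{s.invariant}

In this section, we bound the dimension of the invariant subvarieties of $\calQ$.

\subsection{A residue relation}
The next statement is proved by Bott's localization argument \cite{Bott}, in the form given to it by Carrell and Lieberman \cite{CL}. We include the details because the subvariety may have arbitrary singularities. The fact that $X$ is a gradient is not used here.

\begin{proposition}\label{prop.residue}
Let $Z\subset\bbP(V)$ be an irreducible invariant subvariety of dimension $r\ge1$ such that all singular points of $X$ lying on $Z$ are nondegenerate. Then no polynomial of the form \eqref{eq.P} satisfies $P(v,\mu)=0$ for all $[v]\in Z$ with $X(v)=\mu v$.
\end{proposition}

\begin{proof}
Suppose that $P$ is such a polynomial. Let $S$ be the set of singular points of $X$ on $Z$. They are isolated singular points of $X$, so $S$ is finite and $Z$ has an open neighborhood $U$ containing no other singular point.

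Put $L=\calO(e)$ and denote by $\calA^{p,q}(L^j)$ the space of smooth $(p,q)$-forms on $U$ with values in $L^j$. The field $X$ induces a holomorphic section of $T_U\otimes L$ vanishing exactly on $S$. Let
$$\iota\colon\calA^{p,q}(L^j)\to\calA^{p-1,q}(L^{j+1})$$
be the contraction with it. The operator $\delta=\bar\partial+\iota$ is an odd derivation of the algebra $\bigoplus\calA^{p,q}(L^j)$, and $\delta^2=0$. It preserves $p+j$ and increases $q-p$ by one.

Choose a smooth Hermitian metric on $\calO(-1)$, that is, a positive function $\rho$ on $V\smallsetminus0$ with $\rho(\lambda v)=|\lambda|^2\rho(v)$. We can arrange that $\rho=|\ell_s|^2$ near each $s\in S$, where $\ell_s$ is a linear form not vanishing at $s$. Put
$$h=X(\log\rho)\in\calA^{0,0}(L),\qquad \omega=\bar\partial\partial\log\rho\in\calA^{1,1}(L^0).$$
Then $\bar\partial h=-\iota\omega$, so that $\delta(h+\omega)=0$. Each $P_j$ is a holomorphic section of $L^j$. Hence
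$$\Theta=P(v,h+\omega)\in\bigoplus\nolimits_p\calA^{p,p}(L^{r-p})$$
is $\delta$-closed. Its component of type $(r,r)$ is $\omega^r$.

We claim that $\Theta$ is $\delta$-exact. Near $s\in S$ we have $\omega=0$ and $h=X\ell_s/\ell_s$. So $\Theta$ is a holomorphic section of $L^r$ there, and its value at $s=[v]$ is $P(v,\mu)=0$. Since $s$ is nondegenerate, the components of the field generate the maximal ideal at $s$. Thus $\Theta=\iota\alpha_s=\delta\alpha_s$ near $s$ for a holomorphic $1$-form $\alpha_s$ with values in $L^{r-1}$. Let $\chi_s$ be a cut-off function equal to $1$ near $s$. Then
$$\Theta_1=\Theta-\delta\Bigl(\sum\nolimits_s\chi_s\alpha_s\Bigr)$$
is $\delta$-closed and vanishes near $S$. On $U\smallsetminus S$ choose a smooth $(1,0)$-form $\theta$ with values in $L^{-1}$ such that $\iota\theta=1$. The element $\delta\theta=1+\bar\partial\theta$ is invertible and $\delta$-closed, so that
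$$\Theta_1=\delta\bigl(\theta\wedge(\delta\theta)^{-1}\wedge\Theta_1\bigr).$$
The form in the parentheses extends by zero across $S$, and the claim follows.

Thus $\Theta=\delta\sum_p\gamma_p$ with $\gamma_p\in\calA^{p+1,p}(L^{r-p-1})$. In type $(r,r)$ this reads
$$\omega^r=\bar\partial\gamma_{r-1}+\iota\gamma_r.$$
Restrict this identity to the smooth locus of $Z$. The field is tangent to $Z$, so the restriction commutes with $\iota$. The forms $\gamma_r$ and $\partial\gamma_{r-1}$ restrict to zero, as their holomorphic degree is $r+1$. Therefore $\omega^r$ agrees on $Z$ with the exterior derivative of $\gamma_{r-1}$, an ordinary smooth form on $U$. By the Stokes theorem for analytic varieties \cite[Chapter 0, \S2]{GH}, we get $\int_Z\omega^r=0$. But $\omega$ is a nonzero multiple of a Chern form of $\calO(1)$, so this integral is a nonzero multiple of $\deg Z$.
\end{proof}

\begin{theorem}\label{th.dim}
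If $Y$ is nodal, then every invariant subvariety of $\calQ$ has dimension at most $m-1$.
\end{theorem}

\begin{proof}
By Observation~\ref{obs.choice}, we may assume that the hypersurface $F=0$ is smooth. Then $\mu\ne0$ at all singular points of $X$, and those on $\calQ$ are nondegenerate by Lemma~\ref{lem.node}. A derivation of a Noetherian $\mathbb Q$-algebra preserves its minimal primes \cite{Seidenberg}, so the irreducible components of an invariant subvariety are invariant. For a component of dimension $r\ge m$, Corollary~\ref{cor.P} would contradict Proposition~\ref{prop.residue}.
\end{proof}

\subsection{The derivatives of the quadric}\label{s.psi}
Define
$$\psi_0=Q,\qquad\psi_{k+1}=X\psi_k.$$
Thus $\psi_k$ is a form of degree $2+ke$, and $\psi_1=d\cdot F$, $\psi_2=d\,\la X,X\ra$. The ideal $I=(\psi_0,\psi_1,\dots)$ is preserved by $X$. Hence its zero set $\Sigma\subset Y$ is an invariant subvariety.

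If $W$ is a generator and $v\in W$, then $X(v)\in W^\perp=W$. So $\bbP(W)$ is invariant, and it follows that $\bbP(W)\subset\Sigma$.

\begin{lemma}\label{lem.plane}
Let $m=3$, and assume that some plane $\bbP(W)\subset Y$ contains only finitely many singular points of $Y$. Then $\psi_2\notin(Q,F)$.
\end{lemma}

\begin{proof}
Suppose that $\psi_2=\alpha Q+\beta F$. Taking gradients along $W$, we find that the integral curves $v(t)$ of $X$ in $W$ satisfy $2d\,\ddot v=\alpha v+\beta\dot v$. Hence each of them stays in the span of $v(0)$ and $\dot v(0)$. Choose a line $\ell=0$ in $\bbP(W)$ that avoids the singular points and is transversal to the field at some point. The form $X\ell$ has positive degree, so it vanishes at a point of the line. The integral curve through this point is nonconstant in $\bbP(W)$ and stays in the line. Then $X\ell$ vanishes on the whole line, contrary to its choice.
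\end{proof}

\begin{corollary}\label{cor.component}
Assume that $Y$ is nodal, or that $m=3$ and $Y$ has isolated singularities. Then, for each generator $W$, the space $\bbP(W)$ is an irreducible component of $\Sigma$.
\end{corollary}

\begin{proof}
It suffices to show that $\dim\Sigma\le m-1$. In the first case this is Theorem~\ref{th.dim}. In the second, $Y$ is a complete intersection threefold with isolated singularities, hence reduced and irreducible, and $\Sigma\ne Y$ by Lemma~\ref{lem.plane}.
\end{proof}

\section{The number of generators}\label{s.count}

In this section, we prove the bound \eqref{eq.N} and give examples attaining it.

\subsection{The normal cone}
Let $B\subset\bbP(V)$ be the subscheme defined by the first $m$ forms $\psi_0,\dots,\psi_{m-1}$. It contains $\Sigma$, but it may have components of excess dimension. Its normal cone $C=C_B\bbP(V)$ has pure dimension $2m-1$ and is embedded in the total space of the bundle
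$$E=\bigoplus_{k=0}^{m-1}\calO_B(2+ke).$$
The next lemma shows that a generator contributes to the B\'ezout number even if it lies in an excess component. It is in the spirit of the multiplicity estimates of Gabrielov \cite{Gabrielov} and Binyamini \cite{Binyamini}, and we claim no novelty for it.

\begin{lemma}\label{lem.cone}
If $W$ is a generator and $\bbP(W)$ is an irreducible component of $\Sigma$, then $E|_{\bbP(W)}$ is an irreducible component of $C$.
\end{lemma}

\begin{proof}
Let $R$ be the local ring of $V$ at the generic point of $W$, with maximal ideal $\frakp$ and residue field $\kappa$. It has dimension $m$, and the ideal $IR$ is $\frakp$-primary. Hence the finitely generated $\kappa$-algebra
$$\Phi=\bigoplus\nolimits_{j\ge0}I^jR/\frakp I^j$$
has Krull dimension $m$. Since $X$ preserves $\frakp$ and $I$, it induces a derivation of $\Phi$ that preserves $\kappa$. Choose a minimal prime $\frakq\subset\Phi$ with $\dim\Phi/\frakq=m$. The derivation preserves $\frakq$ and extends to the fraction field $K$ of $\Phi/\frakq$.

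Let $u_k\in K$ be the image of the class of $\psi_k$ in $IR/\frakp I$. Then $K=\kappa(u_0,u_1,\dots)$ has transcendence degree $m$ over $\kappa$, and $Xu_k=u_{k+1}$. Suppose that $u_k$ is algebraic over $\kappa(u_0,\dots,u_{k-1})$. Applying $X$ to its minimal equation, we get $u_{k+1}\in\kappa(u_0,\dots,u_k)$. The latter field is then preserved by $X$, so it equals $K$, and $m\le k$. Consequently, $u_0,\dots,u_{m-1}$ are algebraically independent over $\kappa$.

Let $J=(\psi_0,\dots,\psi_{m-1})R$. Over the generic point of $W$, the normal cone is defined by the forms $G\in R[T_0,\dots,T_{m-1}]$ such that
$$G(\psi_0,\dots,\psi_{m-1})\in J^{j+1},\qquad j=\deg G.$$
Since $J^{j+1}\subset\frakp I^j$, such a form satisfies $G(u_0,\dots,u_{m-1})=0$. So all its coefficients lie in $\frakp$. This means that $E|_{\bbP(W)}\subset C$, and both have dimension $2m-1$.
\end{proof}

\subsection{The bound}

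\begin{theorem}\label{th.bound}
Let $Y\subset\bbP^{2m-1}$ be a complex of degree $d\ge3$. Assume that $Y$ is nodal, or that $m=3$ and $Y$ has isolated singularities. Then $Y$ has at most
$$N(m,d)=\prod_{k=0}^{m-1}\bigl(2+k(d-2)\bigr)$$
generators. If equality holds, then $B$ is a reduced complete intersection, equal to the union of the spaces $\bbP(W)$ over all generators $W$.
\end{theorem}

\begin{proof}
Write the cycle of the normal cone as $[C]=\sum n_i[C_i]$, where the $C_i$ are irreducible and $n_i\ge1$. Let $\alpha_i$ be the intersection of $[C_i]$ with the zero section of $E$. By the definition of the intersection product \cite[\S6.1]{Fulton},
$$\sum n_i\deg\alpha_i=\prod_{k=0}^{m-1}(2+ke)=N(m,d).$$
The bundle $E(-1)$ is generated by its sections, so $\deg\alpha_i\ge1$ for all $i$, see \cite[Theorem 12.2(b)]{Fulton}. By Corollary~\ref{cor.component} and Lemma~\ref{lem.cone}, distinct generators give distinct components $C_i$. This proves the bound.

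In the case of equality, there are no other components, and all $n_i$ are equal to $1$. Since $C$ maps onto $B$, the support of $B$ is the union of the spaces $\bbP(W)$. So $B$ is a complete intersection and $C=E$. Now $n_i=1$ means that $B$ is generically reduced. Being Cohen--Macaulay, it is reduced.
\end{proof}

\subsection{Examples}
The sharpness of the bound for $d=3$ will be a by-product of Theorem~\ref{th.cubic}. Here are the other cases that we know for $m\ge3$.

\begin{example}\label{ex.46}
For $d=4$, consider the complex
$$\sum_{i=1}^m(a_i^2-b_i^2)=\sum_{i=1}^m(a_i^4-b_i^4)=0.$$
It has the $2^mm!=N(m,4)$ generators $b_i=\pm a_{\pi(i)}$. For $d=6$, consider
$$\sum_{i=1}^{2m}z_i^2=\sum_{i=1}^{2m}z_i^6=0.$$
Splitting the indices into pairs $\{i,j\}$ and letting $z_j=\pm\sqrt{-1}\,z_i$, we obtain $2^m(2m-1)!!=N(m,6)$ generators.

In both cases, up to a constant, $X$ raises each coordinate to the power $d-1$. At a singular point we have $\mu\ne0$, and $A_v$ is diagonal with entries $-\mu$ and $e\mu$. So both complexes are nodal by Lemma~\ref{lem.node}.
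\end{example}

\begin{example}\label{ex.E6}
Let $m=3$, $d=5$, and let $V$ be the reflection representation of the Weyl group of type $E_6$. The basic invariants have degrees $2,5,6,8,9,12$. Let $Q$ be the invariant quadratic form and $F(v)=\sum_w\la w,v\ra^5$, where $w$ runs over the $27$ weights of a minuscule representation.

Let $\zeta$ be a primitive cube root of unity. By Springer's theory \cite[\S\S3,\,4]{Springer}, the common zero set of the basic invariants of degrees $2$, $5$, $8$ is the union of the $\zeta$-eigenspaces of the regular elements of order $3$. These eigenspaces have dimension $3$ and form one orbit, of length $51840/(6\cdot9\cdot12)=80$. They are generators of $Y$, and $80=N(3,5)$. It remains to check that $Y$ is nodal.

Take the eigenspace $W$ of a Coxeter element of $3A_2\subset E_6$. In suitable coordinates $a,b,c$ on $W$, the $27$ weights restrict to $\zeta^ia-\zeta^jb$, $\zeta^ib-\zeta^jc$, $\zeta^ic-\zeta^ja$. Using $\sum_j(\zeta^ia-\zeta^jb)^4=3\zeta^i(a^4-4ab^3)$, we find that $X|_W$ is a nonzero multiple of
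$$\bigl(a(b^3-c^3),\ b(c^3-a^3),\ c(a^3-b^3)\bigr).$$
The singular points of this field are the three coordinate vertices, three more points on each coordinate line, and the nine points with $a^3=b^3=c^3$. Their number with multiplicities must be $1+4+4^2=21$, so all of them are nondegenerate on $\bbP(W)$.

By Lemma~\ref{lem.plane}, the invariant $\psi_2=5\la X,X\ra$ is not divisible by $Q$, so it can be taken for the basic invariant of degree $8$. It vanishes at each singular point $[v]$ of $Y$. Hence $[v]$ lies on one of the $80$ planes, say on $\bbP(W)$. The self-adjoint operator $A_v$ is invertible on $W/\C v$, and therefore on the dual space $v^\perp/W$. By Lemma~\ref{lem.node}, the point $[v]$ is a node.
\end{example}

\section{Extremal cubic complexes}\label{s.extremal}

Throughout this section, $Y$ is a cubic complex that satisfies the hypotheses of Theorem~\ref{th.bound} and has $N(m,3)=(m+1)!$ generators. We recover the equation of $Y$ from the way its generators meet.

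\subsection{Adjacent generators}
Two generators $W$, $W'$ are \emph{adjacent} if $W\cap W'$ is a hyperplane in $W$. We call this hyperplane a \emph{wall} of $W$. An isotropic subspace of dimension $m-1$ lies in exactly two maximal isotropic subspaces, so $W'$ is determined by the wall. The field $X$ is tangent to all walls and to their intersections.

\begin{lemma}\label{lem.walls}
Each generator $W$ has coordinates $x_1,\dots,x_m$ in which its walls are the hyperplanes $x_i=0$ and $x_i=x_j$.
\end{lemma}

\begin{proof}
We first count the walls. For $v\in W$, the gradients $\nabla\psi_k(v)$ lie in $W^\perp=W$. So
$$\Delta=\det(\nabla\psi_0,\dots,\nabla\psi_{m-1})$$
is a form on $W$ of degree $1+2+\dots+m=\binom{m+1}2$. By Theorem~\ref{th.bound} and the Jacobian criterion, it vanishes exactly where $\bbP(W)$ meets the other components of $B$. Hence $\Delta$ is a product of powers of the equations of the walls. Near a general point of a wall, $B$ consists of two linear spaces, and its ideal is $(x_1\xi_1,\xi_2,\dots,\xi_m)$ in suitable linear coordinates, with $W=\{\xi=0\}$. The Jacobian determinant of these equations along $W$ is $x_1$, and $\Delta$ differs from it by a unit. So $\Delta$ is reduced, and there are $\binom{m+1}2$ walls.

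Next, let $U\subset W$ be an intersection of walls, possibly $U=W$. We claim that the other walls cannot cut out four distinct hyperplanes of one pencil in $U$. Otherwise, let the linear forms $z_1,z_2$ on $U$ span the pencil. The cubic form $z_1Xz_2-z_2Xz_1$ vanishes on four hyperplanes, hence identically. So $Xz_1=kz_1$ and $Xz_2=kz_2$ for a linear form $k$. Then the map $v\mapsto X(v)-k(v)v$ sends $U$ to a subspace of codimension two in $U$, and it vanishes on a cone of dimension at least two. This gives infinitely many singular points of $Y$, a contradiction.

The claim says that the matroid of the walls has no minor isomorphic to the four-point line $U_{2,4}$. By Tutte's theorems it is binary and, being representable over $\C$, regular \cite[Theorems 6.5.4 and 6.6.3]{Oxley}. By Heller's theorem, a simple regular matroid of rank $r$ has at most $\binom{r+1}2$ elements, with equality only for the matroid of the complete graph on $r+1$ vertices, see \cite{Heller} and \cite[\S14.10]{Oxley}.

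Thus the equations $\ell_{ij}$ of the walls are indexed by the edges of the complete graph on $\{0,\dots,m\}$, and the forms $x_i=\ell_{0i}$ are a basis of $W^*$. Rescale them so that $\ell_{1j}$ is proportional to $x_1-x_j$. For $1<i<j$, the form $\ell_{ij}$ lies in the span of $x_i,x_j$ and in that of $x_1-x_i$, $x_1-x_j$. So it is proportional to $x_i-x_j$.
\end{proof}

\subsection{Special vectors}
We call an isotropic vector $a\ne0$ \emph{special} if the directional derivative $\partial_aF$ is a multiple of $Q$ on the hyperplane $a^\perp$. This property is not affected by adding to $F$ a multiple of $Q$.

\begin{lemma}\label{lem.special}
In the coordinates of Lemma~\ref{lem.walls}, the basis vectors $e_1,\dots,e_m$ of $W$ and their sum $e_0$ are special. In particular, each generator is spanned by special vectors.
\end{lemma}

\begin{proof}
The tangency to the walls gives $Xx_i=k_ix_i$ on $W$, where the $k_i$ are linear forms and $k_i-k_j=c_{ij}(x_i-x_j)$. Summing over triples of indices, we see that all the constants $c_{ij}$ are equal. Hence
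$$Xx_i=cx_i^2+kx_i$$
for a constant $c$ and a linear form $k$. It follows that, for $a=e_0,\dots,e_m$, the operator $X'(a)$ acts on $W/\C a$ as a scalar $\lambda$.

The polar form of $q=\partial_aF-\lambda Q$ is $\la(X'(a)-\lambda)\,\cdot\,,\cdot\,\ra$. Since $(X'(a)-\lambda)W\subset\C a$, the restriction of $q$ to $a^\perp$ descends to
$$a^\perp/W=\{\ell\in W^*\mid\ell(a)=0\}.$$
Let $\ell=0$ be a wall through $a$ and $W'$ the corresponding adjacent generator. Then $W'\subset a^\perp$ maps onto $\C\ell$, and $q$ vanishes on $W'$ because $a\in W'$. So $q(\ell)=0$.

For each of our vectors $a$, the equations of the walls through $a$ are the elements of a basis of $a^\perp/W$ and their pairwise differences. A quadratic form vanishing on all of these is zero.
\end{proof}

\subsection{The equation}

\begin{theorem}\label{th.unique}
A cubic complex that satisfies the hypotheses of Theorem~\ref{th.bound} and has $(m+1)!$ generators is projectively equivalent to the complex $\frakG_m$ given by \eqref{eq.Gm}.
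\end{theorem}

\begin{proof}
Fix a generator $W$. Extend the coordinates of Lemma~\ref{lem.walls} to coordinates $x_i,\xi_i$ on $V$ such that $W=\{\xi=0\}$ and $Q=\sum x_i\xi_i$. Put $\sigma=\xi_1+\dots+\xi_m$. Then $\la e_i,\cdot\,\ra=\xi_i$ for $i\ge1$, and $\la e_0,\cdot\,\ra=\sigma$.

\smallskip
\underline{Step 1}: the terms of $F$ that involve $x$.

\smallskip
Since $e_i$ is special, $\partial F/\partial x_i\equiv\lambda_iQ\bmod\xi_i$. After subtracting $Q\sum\lambda_ix_i$ from $F$, each monomial of $F$ that contains $x_i$ also contains $\xi_i$. Therefore
$$F=\sum\alpha_ix_i^2\xi_i+\sum x_i\xi_i\beta_i(\xi)+F_0(\xi),$$
where the $\alpha_i$ are constants and the $\beta_i$ are linear forms. Since $e_0$ is special,
$$\sum(2\alpha_i-\lambda)x_i\xi_i+\sum\xi_i\beta_i(\xi)$$
is divisible by $\sigma$ for some $\lambda$. As $m\ge2$, all $\alpha_i$ are equal, and $\sum\xi_i\beta_i=\sigma\beta$ for a linear form $\beta(\xi)$. The common value of the $\alpha_i$ is not zero, for otherwise $Y$ would be singular along $\bbP(W)$. We scale it to $1$.

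The substitution $x_i\mapsto x_i-\frac12(\beta_i-\beta)$ preserves $Q$ and is the identity on $W$. It turns the middle sum in $F$ into $\beta Q$, which we discard. With a new $F_0$, we are left with
$$F=\sum x_i^2\xi_i+F_0(\xi).$$

\smallskip
\underline{Step 2}: the form $F_0$.

\smallskip
Fix an index $i$. The generator adjacent to $W$ along the wall $x_i=0$ is given by $x_i=0$ and $\xi_j=0$ for $j\ne i$. By Lemma~\ref{lem.special}, it contains a special vector $a$ with $\xi_i(a)=1$. Put $u_j=x_j(a)$ and $u=\sum_{j\ne i}u_j\xi_j$. The hyperplane $a^\perp$ is given by $x_i=-u$. On it, the relation $\partial_aF=\lambda Q$ reads
$$2\sum_{j\ne i}u_jx_j\xi_j+u^2+\frac{\partial F_0}{\partial\xi_i}
=\lambda\Bigl(\sum_{j\ne i}x_j\xi_j-u\xi_i\Bigr).$$
Hence $u_j=\lambda/2$ for all $j\ne i$, so that $u=\frac\lambda2(\sigma-\xi_i)$ and
$$\frac{\partial F_0}{\partial\xi_i}=c_i(\xi_i^2-\sigma^2),\qquad c_i=\frac{\lambda^2}4.$$
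The equality of the mixed derivatives shows that all $c_i$ have the same value $c$. Thus
$$F=\sum x_i^2\xi_i+\frac c3\Bigl(\sum\xi_i^3-\sigma^3\Bigr).$$
Here $c\ne0$, for otherwise $Y$ would be singular along $\{x=0\}$.

\smallskip
\underline{Step 3}: comparison with $\frakG_m$.

\smallskip
Put $x_0=0$, $\xi_0=-\sigma$, and $a_i=x_i+\sqrt c\,\xi_i$, $b_i=x_i-\sqrt c\,\xi_i$ for $0\le i\le m$. Then
$$\sum(a_i-b_i)=0,\qquad\sum(a_i^2-b_i^2)=4\sqrt c\,Q,\qquad\sum(a_i^3-b_i^3)=6\sqrt c\,F.$$
Subtract from all $a_i$ and $b_i$ their common mean. This preserves the second sum and changes the third one by a multiple of $Q$. We obtain an isomorphism of $V$ onto the space $\sum a_i=\sum b_i=0$ that takes $Y$ to $\frakG_m$.
\end{proof}

\section{Nodal cubic hypersurfaces}\label{s.cubic}

In this section, $D\subset\bbP^{2m}$ is a nodal cubic hypersurface, $m\ge2$. We count in two ways the incident pairs formed by a node and an $m$-plane.

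\begin{lemma}\label{lem.2m}
Each $m$-plane $\Pi\subset D$ passes through exactly $2^m$ nodes.
\end{lemma}

\begin{proof}
Let $\Pi=\{y_1=\dots=y_m=0\}$ and write the equation of $D$ as $\sum y_iq_i=0$. The singular points of $D$ on $\Pi$ are the common zeros of the $m$ quadrics $q_i|_\Pi$. At such a point, the tangent space of $\Pi$ is a maximal isotropic subspace for the nondegenerate Hessian form. So the differentials of the $q_i|_\Pi$ are independent, and B\'ezout's theorem applies.
\end{proof}

Given a node $o$ of $D$, choose coordinates in which $D$ has the form \eqref{eq.D}, that is, $x_0Q=F$. The form $Q$ is nondegenerate, and it does not divide $F$, since $D$ is irreducible. The lines on $D$ through $o$ are parametrized by the cubic complex $Y_o=\{Q=F=0\}$, and the $m$-planes through $o$ correspond to its generators.

\begin{lemma}\label{lem.Yo}
The complex $Y_o$ is nodal, and it determines $D$ up to projective equivalence.
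\end{lemma}

\begin{proof}
For a linear form $\ell$ on $V$, the change $x_0\mapsto x_0-\ell$ replaces $F$ with $F+\ell Q$. Together with the scaling of $x_0$, this proves the second assertion. If $[v]$ is a singular point of $Y_o$, such a change makes $X(v)=v$. By Lemma~\ref{lem.D}, the vector $v$ is then a singular point of $D$, hence a node, and so $[v]$ is a node of $Y_o$.
\end{proof}

\begin{theorem}\label{th.cubic}
A nodal cubic hypersurface in $\bbP^{2m}$, $m\ge2$, contains at most $(2m+1)!!$ linear spaces of dimension $m$. Equality holds if and only if it is projectively equivalent to the Segre cubic \eqref{eq.Segre}.
\end{theorem}

\begin{proof}
By Varchenko's bound \cite{Varchenko}, see also \cite{Goryunov,Kalker}, the cubic $D$ has at most $\binom{2m+1}m$ nodes. By Lemma~\ref{lem.Yo} and Theorem~\ref{th.bound}, each node lies on at most $(m+1)!$ of the $m$-planes. In view of Lemma~\ref{lem.2m}, the number of $m$-planes is at most
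$$\frac{(m+1)!}{2^m}\binom{2m+1}m=\frac{(2m+1)!}{2^m\,m!}=(2m+1)!!.$$
If equality holds, then $D$ has nodes, and each of the complexes $Y_o$ has $(m+1)!$ generators. By Theorem~\ref{th.unique}, we have $Y_o\cong\frakG_m$, and this determines $D$.

The Segre cubic contains $(2m+1)!!$ linear spaces of dimension $m$, so it remains to recall that it is nodal. Its singular points are the points with all $z_i=\pm1$ and $\sum z_i=0$. At such a point $z$, the Hessian form $\sum z_iw_i^2$ on the space $\sum w_i=0$ has radical $\C z$.
\end{proof}

\begin{corollary}\label{cor.sharp}
The complex $\frakG_m$ is nodal. Thus, for $d=3,4,6$ and every $m\ge2$, the maximal number of generators of a nodal complex of degree $d$ in $\bbP^{2m-1}$ is $N(m,d)$.
\end{corollary}

\begin{proof}
By the previous proof, $\frakG_m$ is the complex $Y_o$ of the Segre cubic. For $d=4$ and $d=6$, see Example~\ref{ex.46}.
\end{proof}

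\begin{remark}
In Theorem~\ref{th.cubic}, nodes cannot be replaced with arbitrary isolated singularities. The cone over the Fermat cubic of dimension $2m-2$ contains $3^m(2m-1)!!>(2m+1)!!$ linear spaces of dimension $m$. One may ask whether the Fermat cubic is extremal among smooth cubics in every even dimension, as it is in dimension four \cite{DIO}. Our argument needs a node and does not answer this question.
\end{remark}

\section{Back to line complexes}\label{s.line}

We conclude by stating the results for $m=3$ and their consequence for the K3 surfaces of \cite{DDK}.

\begin{corollary}\label{cor.line}
A line complex of degree $d\ge3$ with isolated singularities contains at most $4d(d-1)$ planes. The bound is attained for $d=3,4,5,6$. For $d=3$ it is attained only by the Humbert complex, up to projective equivalence.
\end{corollary}

\begin{proof}
We have $N(3,d)=4d(d-1)$. For $d=4,5,6$, see Examples~\ref{ex.46} and~\ref{ex.E6}. The Humbert complex is nodal and contains $24$ planes \cite{DK}, so the last assertion follows from Theorem~\ref{th.unique}.
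\end{proof}

\begin{corollary}
Let $Y$ be a cubic line complex with isolated singularities. A general hyperplane section of $Y$ is a smooth sextic K3 surface with at most $24$ lines. It has $24$ lines if and only if $Y$ is projectively equivalent to the Humbert complex.
\end{corollary}

\begin{proof}
Distinct planes of $Y$ cut out distinct lines on a general hyperplane section. By Corollary~\ref{cor.line}, it suffices to show that there are no other lines. A line on a general section belongs to an irreducible family of lines on $Y$ of dimension at least two. If this family sweeps out a surface, the surface is a plane.

Suppose that the family covers $Y$. If its general member $\ell$ avoided the singular points, it would be a free curve, and we would have $-K_Y\cdot\ell\ge2$, whereas $-K_Y\cdot\ell=1$. So all lines of the family pass through one singular point. Then $Y$ lies in the tangent hyperplane of $\calQ$ at this point, which is impossible for a reduced complete intersection of a quadric and a cubic.
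\end{proof}

\begin{remark}
We do not know the maximal number of planes on a line complex of degree $d\ge7$ with isolated singularities. Nor do we know whether Theorem~\ref{th.bound} holds for arbitrary isolated singularities when $m\ge4$.
\end{remark}

\end{document}
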